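\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Pc}{\mathcal P_c(\mathbb R^n)}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Generic clustering for the aggregation equation\\ with mildly repulsive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimizers of the interaction energy with a mildly repulsive potential are known to be discrete. We prove that the gradient flow itself produces discrete measures. For the potential $|x|^a/a-|x|^b/b$ with $2<b<4$ and $a>b$, in any dimension $n\geq2$, the solution of the aggregation equation converges to a finite sum of Dirac masses for a set of compactly supported data that is open and dense for the $\infty$-Wasserstein distance. For all $a>b>2$ and all $n$, every linearly stable steady state is purely atomic, and the masses of its atoms decay faster than any power of their rank, uniformly over all such states. Consequently, almost every trajectory of $N$ identical particles ends in $N^{o(1)}$ clusters. The decay estimate extends to a general class of mildly repulsive potentials, in which it is sharp.
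\end{abstract}

\maketitle

\section{Introduction}

Let $\Pc$ be the set of compactly supported Borel probability measures on $\Rn$. Given an even potential $W\in C^2(\Rn)$, the \emph{interaction energy} of $\mu\in\Pc$ is
\[
E(\mu)=\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y).
\]
Its gradient flow is the \emph{aggregation equation}
\begin{equation}\label{eq:agg}
\partial_t\mu_t=\nabla\cdot(\mu_t\nabla V_{\mu_t}),\qquad V_\mu:=W*\mu .
\end{equation}
For a datum $\sum_{i=1}^Nm_i\delta_{x_i}$, with $m_i>0$ and $\sum_im_i=1$, it reduces to the particle system
\begin{equation}\label{eq:part}
\dot x_i=-\sum_{j=1}^Nm_j\nabla W(x_i-x_j),\qquad i=1,\dots,N.
\end{equation}

The potential is \emph{mildly repulsive} if it behaves like $-|x|^b$, with $b>2$, near the origin. In this regime, simulations of \eqref{eq:part} from random positions show large numbers of particles gathering at a few points \cite{KSUB,BCLR}. The rigorous explanations of this phenomenon are mostly static. Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} excluded smooth components of positive dimension from the support of a local minimizer. Carrillo, Figalli and Patacchini \cite{CFP} then proved that local minimizers have discrete support and global minimizers have finite support. For large ranges of power laws the global minimizers have since been identified as regular simplices \cite{KKLS,LM,DLM}; see \cite{LS} for the effect of a small diffusion.

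These results leave the observed phenomenon itself open. Does a typical solution converge to finitely many points? Why is the number of clusters so much smaller than the number of particles? On the line, Fellner and Raoul \cite{FR} proved the local stability of sums of Dirac masses under spectral conditions, and Raoul \cite{Ra} proved convergence along subsequences and studied the stable steady states. In higher dimensions there are local stability results for particular configurations \cite{Si} and instability results for shells \cite{BCLR2}. We know of no theorem giving convergence to a discrete measure for generic data far from equilibrium.

In this paper we address both questions. Except in Section \ref{sec:count}, the potential is
\begin{equation}\label{eq:pl}
W(x)=w(|x|),\qquad w(r)=\frac{r^a}{a}-\frac{r^b}{b},\qquad a>b>2.
\end{equation}
As in \cite{BCLR,CFP}, we equip $\Pc$ with the distance
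\[
d_\infty(\mu,\nu)=\inf_{\pi}\ \sup_{(x,y)\in\supp\pi}|x-y|,
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. We call $\mu\in\Pc$ a \emph{steady state} if $\nabla V_\mu=0$ on $\supp\mu$. It is \emph{linearly stable} if, in addition, the bilinear form
\begin{equation}\label{eq:Q}
Q(\xi,\eta):=\int D^2V_\mu[\xi,\eta]\,d\mu-\iint D^2W(x-y)[\xi(x),\eta(y)]\,d\mu(x)\,d\mu(y)
\end{equation}
is positive semi-definite on $L^2(\mu;\Rn)$. This form is the second variation of $E$ under displacements. No spectral gap is required.

Let $\mathcal G$ be the \emph{interior}, for $d_\infty$, of the set of data whose solution converges in $d_\infty$, as $t\to\infty$, to a linearly stable steady state with finite support. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $W$ be given by \eqref{eq:pl}.
\begin{enumerate}
\item[(i)] If $n\geq2$ and $b<4$, then the open set $\mathcal G$ is dense in $\Pc$.
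\item[(ii)] If $n\geq2$ and $b\geq4$, then the closure of $\mathcal G$ contains every $\mu$ with $E(\mu)<\frac{n-1}{2n}w(1)$.
\item[(iii)] If $n=1$, then the closure of $\mathcal G$ contains every $\mu$ whose support is an interval.
\end{enumerate}
\end{theorem}

Since $\mathcal G$ is open, the smooth densities it contains are dense in it. The potential is fixed, and no nondegeneracy of the equilibria is assumed. Some genericity is necessary: if $n\geq2$, a radial datum of negative energy stays radial and cannot converge to a finitely supported measure. The threshold in (ii) is the energy of the uniform measure on a unit simplex with $n$ vertices. It lies strictly above the minimum of $E$, since $n+1$ vertices do better.

The second theorem concerns the number of clusters, and has no restriction on the exponents.

\begin{theorem}\label{thm:count}
Let $n\geq1$ and let $W$ be given by \eqref{eq:pl}. For each $\e>0$ there is $C_\e=C(n,a,b,\e)$ such that the following hold.
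\begin{enumerate}
\item[(i)] Every linearly stable steady state is purely atomic and, for every $m\in(0,1]$, has at most $C_\e m^{-\e}$ atoms of mass at least $m$.
\item[(ii)] For every $N$, every choice of masses, and Lebesgue-almost every choice of initial positions, the solution of \eqref{eq:part} converges to a linearly stable steady state. If the masses are equal, the limit occupies at most $C_\e N^\e$ points.
\end{enumerate}
If $a$ and $b$ are even integers, the total number of atoms in {\rm(i)} and {\rm(ii)} is bounded in terms of $n,a,b$ only.
\end{theorem}

Thus, if the particles are sampled independently from any density, then almost surely the $K$ heaviest final clusters carry all but $O(K^{-p})$ of the mass, for every $p$ and uniformly in $N$. Part (i) applies in particular to compactly supported $d_\infty$-local minimizers, whereas the uniform estimates of \cite{CFP} concern global ones.

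Three things are not proved here. We do not remove the energy condition in Theorem \ref{thm:main}(ii). We do not obtain density in topologies stronger than that of $d_\infty$. Finally, for general real exponents we do not decide whether $N^\e$ can be replaced by a constant.

Section \ref{sec:prelim} collects the facts we need about the two flows. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. In Section \ref{sec:count} we prove the estimate on the atoms for general mildly repulsive potentials, deduce Theorem \ref{thm:count}, and show that the general estimate is sharp.

\section{Preliminary results}\label{sec:prelim}

Write $g(r):=w'(r)/r=r^{a-2}-r^{b-2}$. For $z\neq0$, with $r=|z|$ and $\hat z=z/r$,
\begin{equation}\label{eq:hess}
\nabla W(z)=g(r)z,\qquad D^2W(z)=w''(r)\,\hat z\otimes\hat z+g(r)(I-\hat z\otimes\hat z),
\end{equation}
and $D^2W(0)=0$. The function $g$ is negative on $(0,1)$ and positive on $(1,\infty)$. The function $w''$ has a single positive zero $r_0<1$, and $w''(1)>0$.

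The solution of \eqref{eq:agg} is $\mu_t=(\phi_t)_\#\mu_0$, where $\phi_0=\mathrm{id}$ and
\[
\partial_t\phi_t(x)=-\int\nabla W(\phi_t(x)-\phi_t(y))\,d\mu_0(y).
\]
This is a locally Lipschitz differential equation in $C(\supp\mu_0;\Rn)$, and it preserves the center of mass.

\begin{lemma}\label{lem:conf}
Solutions are global, and their supports stay bounded, uniformly for data supported in a given ball. Steady states have diameter bounded by a constant depending only on $a$ and $b$.
\end{lemma}

\begin{proof}
Let $\mu$ have center of mass $0$, and let $x\in\supp\mu$ have maximal norm $R$. Then $x\cdot(x-y)\geq0$ on $\supp\mu$, and the integral of this quantity is $R^2$. Since $g\geq g(2)>0$ on $[2,\infty)$ and $g\geq-1$ everywhere,
\[
x\cdot\nabla V_\mu(x)=\int g(|x-y|)\,x\cdot(x-y)\,d\mu(y)\geq g(2)R^2-2(1+g(2))R.
\]
This is positive for $R>R_0:=2+2/g(2)$. Hence $R\leq R_0$ for a steady state, and $R(t)\leq\max\{R(0),R_0\}$ along a solution.
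\end{proof}

If $\phi_t,\psi_t$ are the flows of two data supported in a given ball and $\pi$ is a coupling of these data, Gronwall's lemma now gives
\begin{equation}\label{eq:gron}
\sup_{\supp\pi}|\phi_t(x)-\psi_t(y)|\leq e^{Ct}\sup_{\supp\pi}|x-y|.
\end{equation}

Fix masses $m_1,\dots,m_N$. For $X=(x_1,\dots,x_N)$ put $\mu_X:=\sum_im_i\delta_{x_i}$ and $E_N(X):=E(\mu_X)$. We use the inner product $\langle\xi,\eta\rangle=\sum_im_i\xi_i\cdot\eta_i$ on $(\Rn)^N$, so that \eqref{eq:part} reads $\dot X=-\nabla E_N(X)$. Its flow $\Phi_t$ is a $C^1$ diffeomorphism onto an open set. If $\nabla E_N(X)=0$ and $D^2E_N(X)\geq0$, then $\mu_X$ is linearly stable, since $Q(\xi,\xi)$ is the value of $D^2E_N(X)$ on the vector $(\xi(x_i))_i$.

We call a set or a function \emph{definable} if it is definable in the o-minimal structure $\R_{\exp}$; see \cite{DM}. This includes everything described by finitely many equations and inequalities involving polynomials and real powers, and the projections of such sets. In particular, $E_N$ is definable. We use three known facts.
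\begin{enumerate}
\item[(F1)] A definable $C^1$ function has finitely many critical values. Indeed, its critical set is a finite union of connected $C^1$ manifolds \cite{DM}.
\item[(F2)] (Kurdyka \cite{Ku}.) Let $f>0$ be a definable $C^1$ function on a bounded open set. There are $\rho>0$ and an increasing $\varphi\in C([0,\rho))\cap C^1((0,\rho))$, with $\varphi(0)=0$, such that $\varphi'(f)|\nabla f|\geq1$ wherever $f<\rho$.
\item[(F3)] (Kurdyka and Parusi\'nski \cite{KP}.) Given a definable family of subsets of a Euclidean space, there are $K$ and $M$ such that each member is a union of at most $K$ pieces with the following property: any two points $p,p'$ of a piece are joined, within the piece, by a curve of length at most $M|p-p'|$.
\end{enumerate}

The next lemma combines the {\L}ojasiewicz convergence argument with the avoidance of strict saddles \cite{Lee}. This combination is standard; see \cite{GLPR} for its use in another clustering problem.

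\begin{lemma}\label{lem:ode}
The limit $\Phi_\infty(X):=\lim_{t\to\infty}\Phi_t(X)$ exists for every $X$ and is a critical point of $E_N$. The convergence is locally uniform on any open set on which $E_N\circ\Phi_\infty$ is constant. Moreover, $D^2E_N(\Phi_\infty(X))\geq0$ for almost every $X$.
\end{lemma}

\begin{proof}
Let $X(t)$ be a nonconstant trajectory and let $\bar E$ be the limit of its energy. Apply (F2) to $E_N-\bar E$ on $B\cap\{E_N>\bar E\}$, where $B$ is a ball containing the trajectory. Once $E_N(X(t))-\bar E<\rho$, we have $|\dot X|\leq-\frac d{dt}\varphi(E_N(X(t))-\bar E)$. Hence $X(t)$ converges, necessarily to a critical point, and
\[
|X(t)-X(\infty)|\leq\varphi(E_N(X(t))-\bar E).
\]
The same $\varphi$ and $\rho$ serve for all trajectories in $B$ with limit energy $\bar E$. The second claim therefore follows from Dini's theorem applied to $E_N\circ\Phi_t$.

Let $X_*$ be a critical point at which $H:=D^2E_N(X_*)$ has a negative eigenvalue. Split vectors as $\xi=\xi_-+\xi_+$ along the negative and nonnegative spectral subspaces of $H$, with $H\leq-\kappa<0$ on the former. Take a ball $B_*$ around $X_*$ on which $\|D^2E_N-H\|\leq\kappa/2$. The difference $\xi$ of two trajectories that stay in $B_*$ solves $\dot\xi=-H(t)\xi$, where $H(t)$ is symmetric and $\|H(t)-H\|\leq\kappa/2$. Thus
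\[
\frac d{dt}\big(|\xi_-|^2-|\xi_+|^2\big)=-2\langle H(t)\xi_-,\xi_-\rangle+2\langle H(t)\xi_+,\xi_+\rangle\geq\kappa\big(|\xi_-|^2-|\xi_+|^2\big).
\]
As $\xi$ is bounded, $|\xi_-(0)|\leq|\xi_+(0)|$. The points whose trajectories stay in $B_*$ therefore lie on a Lipschitz graph of positive codimension. Countably many balls $B_*$ cover all such critical points, and the preimages of the corresponding graphs under $\Phi_1,\Phi_2,\dots$ are null sets.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We look for a particle trajectory whose limit attracts nearby mass at an exponential rate, and then thicken the particles. We call a \emph{flat simplex} a probability measure supported on at most $n$ points at mutual distance $1$; a single Dirac mass is included. We say that $X$ is \emph{spanning} if $x_1,\dots,x_N$ affinely span $\Rn$.

\subsubsection*{Step 1.- Degenerate stable states}
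Let $\mu=\sum_kM_k\delta_{c_k}$ be a linearly stable steady state with finitely many distinct atoms. Since $D^2W(0)=0$,
\[
Q(e\mathbf 1_{\{c_k\}},e\mathbf 1_{\{c_k\}})=M_kD^2V_\mu(c_k)[e,e]\quad\text{for all }e\in\Rn,
\]
so $D^2V_\mu\geq0$ at every atom. We claim that \emph{if $D^2V_\mu$ is singular at some atom, then either $\mu$ is a flat simplex, or $n=1$ and two atoms have the same mass}.

Suppose that $c_1=0$ and $D^2V_\mu(0)e=0$, with $|e|=1$. By the Cauchy--Schwarz inequality, $e\mathbf 1_{\{0\}}$ lies in the kernel of $Q$. Testing against displacements of the other atoms gives $D^2W(c_k)e=0$ for all $k\neq1$. By \eqref{eq:hess}, each of these atoms either equals $\pm r_0e$ or lies on
\[
\Sigma:=\{y:|y|=1,\ y\cdot e=0\}.
\]
The equation $e\cdot\nabla V_\mu(0)=0$ shows that $r_0e$ and $-r_0e$ carry the same mass $M\geq0$. This proves the claim if $n=1$.

Let $n\geq2$, and suppose that $M>0$. If $\mu(\Sigma)=0$, then $D^2V_\mu(0)[v,v]=2Mg(r_0)<0$ for unit vectors $v\perp e$, which is impossible. So $\mu(\Sigma)>0$. Put $r_1:=(1+r_0^2)^{1/2}>1$. Projecting the equation $\nabla V_\mu(r_0e)=0$ on $e^\perp$ gives $g(r_1)\int_\Sigma y\,d\mu(y)=0$. Hence $\int_\Sigma|y-y'|^2\,d\mu(y')=2\mu(\Sigma)$ for all $y\in\Sigma$. Moreover, for $r>0$,
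\[
g(r)r^2=r^b(r^{a-b}-1)\geq(a-b)r^b\log r\geq(a-b)r^2\log r\geq\frac{a-b}2(r^2-1).
\]
At an atom $y\in\Sigma$ we therefore obtain the contradiction
\[
0=y\cdot\nabla V_\mu(y)=2Mg(r_1)+\frac12\int_\Sigma g(|y-y'|)|y-y'|^2\,d\mu(y')\geq2Mg(r_1)+\frac{a-b}4\mu(\Sigma)>0.
\]

Thus $M=0$ and $\supp\mu\subset e^\perp$. Writing $r_{kl}=|c_k-c_l|$, we have
\begin{align*}
\sum_{k,l}M_kM_l\,g(r_{kl})&=\sum_kM_kD^2V_\mu(c_k)[e,e]\geq0,\\
\sum_{k,l}M_kM_l\,g(r_{kl})r_{kl}^2&=2\sum_kM_k\,c_k\cdot\nabla V_\mu(c_k)=0.
\end{align*}
Hence $\sum_{k,l}M_kM_l\,g(r_{kl})(r_{kl}^2-1)\leq0$. But $g(r)(r^2-1)>0$ unless $r\in\{0,1\}$. The atoms thus form a unit simplex in a hyperplane, which proves the claim.

\subsubsection*{Step 2.- Exclusion of flat simplices}
Flat simplices are linearly stable, so Lemma \ref{lem:ode} does not exclude them. We show that \emph{if $b<4$ or $n=1$, then no trajectory with a spanning initial configuration converges to a flat simplex}.

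View $X$ as an $N\times n$ matrix. Then \eqref{eq:part} reads $\dot X=-\Omega(t)X$, where
\[
(\Omega v)_i=\sum_jm_j\,g(|x_i-x_j|)(v_i-v_j)\quad\text{for }v\in\R^N.
\]
The fundamental matrix $G(t)$ of this linear equation is invertible and fixes $\mathbf 1=(1,\dots,1)^T$. A configuration is spanning exactly when the matrix $(\mathbf 1,X)$ has rank $n+1$. So if $X(0)$ is spanning, then $X(t)$ is spanning for all finite $t$.

Suppose that $X(t)\to X_*$ and that $\mu_{X_*}$ is a flat simplex. Call a pair $(i,j)$ \emph{long} if $x_i^*\neq x_j^*$, and \emph{short} otherwise. Let $u=u(X)$ be the vector with entries $|x_i-x_j|^2-1$, indexed by the long pairs, and let $\sigma$ be the largest value of $|x_i-x_j|$ over the short pairs. Separating the two kinds of pairs gives
\[
F:=E_N(X)-E_N(X_*)=F_1(u)-F_2(X).
\]
Here $F_1$ is smooth near $0$, with a nondegenerate minimum $F_1(0)=0$. Near $X_*$ we have $F_2\geq c\sigma^b$ and $|\nabla F_2|\leq C\sigma^{b-1}$. Along the trajectory $F>0$, so for large $t$
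\begin{equation}\label{eq:sigma}
\sigma^b\leq C|u|^2\quad\text{and}\quad 0<F\leq C|u|^2.
\end{equation}
If $n=1$ there are no long pairs, and this is already a contradiction. If $2<b<4$, then \eqref{eq:sigma} gives
\[
\sigma^2=o(|u|)\quad\text{and}\quad\sigma^{b-1}=o(|u|)\quad\text{as }t\to\infty.
\]

Select one particle for each vertex of the simplex. The Gram matrix of their differences from the first one is within $C|u|$ of that of a unit simplex, which is positive definite. By polar decomposition, there is an isometric copy $Y$ of $X_*$ with $|X-Y|\leq C(\sigma+|u|)$. The map $u$ is quadratic and vanishes at $Y$, so
\[
Du(Y)(X-Y)=u+o(|u|).
\]
Let $\zeta$ be the orthogonal projection of $X-Y$ on $(\ker Du(Y))^\perp$. The singular values of $Du(Y)$ are those of $Du(X_*)$. Hence $|\zeta|\leq C|u|$, and $Du(X)\zeta=u+o(|u|)$. For large $t$ it follows that
\[
\langle\nabla E_N(X),\zeta\rangle\geq\nabla F_1(u)\cdot u-o(|u|^2)-C\sigma^{b-1}|u|\geq c|u|^2.
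\]
Therefore $|\nabla E_N(X)|\geq c|u|\geq c\sqrt F$. This yields $\dot F\leq-cF$ and $|\dot X|\leq-C\frac d{dt}\sqrt F$, so $X(t)\to X_*$ exponentially fast.

Since $g$ is locally H\"older continuous and $g(0)=g(1)=0$, we deduce that $\int_0^\infty\|\Omega(t)\|\,dt<\infty$. Then $G(t)$ converges to an invertible matrix, and $X_*$ is spanning. This is a contradiction.

\subsubsection*{Step 3.- Choice of a particle trajectory}
Let $\mu$ be any measure covered by Theorem \ref{thm:main}, and let $\mathcal N$ be an open $d_\infty$-ball around it. In case (ii) we shrink $\mathcal N$ so that the energy condition holds throughout $\mathcal N$. We must show that $\mathcal N\cap\mathcal G\neq\emptyset$.

Partition $\supp\mu$ into small pieces, concentrate the mass of each piece at a point, and split atoms if necessary. We obtain $N\geq n+1$, masses $m_1,\dots,m_N$, and a nonempty open set $\mathcal O$ of spanning configurations $X$ with $\mu_X\in\mathcal N$. In case (iii) the quantile function of $\mu$ is continuous, so any sufficiently small masses with sum $1$ can be used. In that case we choose them so that no two disjoint nonempty groups of particles have the same total mass.

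No trajectory from $\mathcal O$ converges to a flat simplex. In cases (i) and (iii) this is Step 2. In case (ii) it holds because a flat simplex has energy
\[
\tfrac12w(1)\Big(1-\sum_kM_k^2\Big)\geq\tfrac{n-1}{2n}w(1).
\]

The function $E_N\circ\Phi_\infty=\inf_tE_N\circ\Phi_t$ is upper semicontinuous, and it takes finitely many values by (F1). The set $\mathcal O'\subset\mathcal O$ on which it attains its minimum over $\mathcal O$ is therefore open and nonempty. By Lemma \ref{lem:ode}, $\Phi_t\to\Phi_\infty$ locally uniformly on $\mathcal O'$. In particular $\Phi_\infty$ is continuous there, so $D^2E_N(\Phi_\infty(X))\geq0$ for \emph{every} $X\in\mathcal O'$.

Fix $X^0\in\mathcal O'$, and put $X_*=\Phi_\infty(X^0)$, $\mu_*=\mu_{X_*}$ and $H=D^2E_N(X_*)$. By Step 1, $D^2V_{\mu_*}$ is positive definite at every atom of $\mu_*$. It remains to prove that $\mu_{X^0}\in\mathcal G$.

\subsubsection*{Step 4.- Thickening the particles}
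Choose $\kappa>0$ such that $D^2V_{\mu_*}(x_i^*)\geq2\kappa I$ for all $i$ and every nonzero eigenvalue of $H$ is at least $2\kappa$. Choose $\delta_1>0$ such that the balls of radius $\delta_1$ around the distinct atoms of $\mu_*$ are disjoint, and $D^2V_\nu\geq\kappa I$ on them whenever $d_\infty(\nu,\mu_*)\leq\delta_1$. Then choose $\delta>0$ such that $|X-X_*|\leq4\delta$ implies
\[
\|D^2E_N(X)-H\|\leq\kappa/4\quad\text{and}\quad\max_i|x_i-x_i^*|+\delta<\delta_1.
\]
By Step 3 there are a time $T$ and an open neighborhood $\mathcal U\subset\mathcal O'$ of $X^0$ such that
\begin{equation}\label{eq:trap}
|\Phi_t(X)-X_*|\leq\delta\quad\text{for all }X\in\mathcal U\text{ and }t\geq T.
\end{equation}
From now on constants may depend on all these choices, but not on $\e$.

Let $d_\infty(\mu_0,\mu_{X^0})<\e$. Then $\mu_0=\sum_im_i\mu_0^i$, where $\mu_0^i$ is a probability measure supported in $B(x_i^0,\e)$. Put $\mu_t^i=(\phi_t)_\#\mu_0^i$. Let $z_i(t)$ be its center of mass, let $Z=(z_1,\dots,z_N)$, and let $\omega(t)=\max_i\diam\supp\mu_t^i$. By \eqref{eq:gron},
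\[
|Z(T)-\Phi_T(X^0)|+\omega(T)\leq C\e.
\]
For small $\e$, let $[T,T')$, with $T<T'\leq\infty$, be the maximal interval on which $|Z-X_*|<3\delta$ and $\omega<\delta$. On this interval $\supp\mu_t^i\subset B(x_i^*,\delta_1)$, and $D^2V_{\mu_t}\geq\kappa I$ on this ball. Hence
\begin{equation}\label{eq:omega}
\omega(t)\leq C\e e^{-\kappa(t-T)}.
\end{equation}
Since $\nabla W$ is locally Lipschitz, averaging the velocity over each $\mu_t^i$ gives
\[
\dot Z=-\nabla E_N(Z)+f(t),\qquad|f(t)|\leq C\omega(t).
\]

\subsubsection*{Step 5.- Conclusion}
The point $X_*$ need not be a local minimizer, so a small forcing could in principle drive $Z$ away from it. We rule this out by finding an exact trajectory close to $Z$, by the Lyapunov--Perron method.

For continuous functions on $[T,T')$ put $\|\xi\|_\kappa=\sup_te^{\kappa(t-T)}|\xi(t)|$. On the ball $\|\xi\|_\kappa\leq\delta$, the map
\[
\mathcal R\xi:=H\xi-\nabla E_N(Z+\xi)+\nabla E_N(Z)-f
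\]
is $\kappa/4$-Lipschitz, and $\|\mathcal R0\|_\kappa\leq C\e$. Let $\Pi$ be the orthogonal projection on $\ker H$, and define
\[
(\mathcal Lh)(t):=\int_T^te^{-(t-s)H}(I-\Pi)h(s)\,ds-\int_t^{T'}\Pi h(s)\,ds.
\]
Then $\|\mathcal Lh\|_\kappa\leq(2/\kappa)\|h\|_\kappa$ and $(\mathcal Lh)'=-H\mathcal Lh+h$. For $\e$ small, independently of $T'$, the map $\mathcal L\mathcal R$ is thus a contraction of the ball into itself. Its fixed point satisfies $\|\xi\|_\kappa\leq C\e$, and $Y:=Z+\xi$ solves $\dot Y=-\nabla E_N(Y)$.

Since $|Y(T)-\Phi_T(X^0)|\leq C\e$, the point $Y(T)$ belongs to the open set $\Phi_T(\mathcal U)$ when $\e$ is small. By \eqref{eq:trap} and \eqref{eq:omega}, we then have $|Z-X_*|\leq2\delta$ and $\omega\leq\delta/2$ on $[T,T')$. Hence $T'=\infty$, and
\begin{equation}\label{eq:shadow}
d_\infty(\mu_t,\mu_{Y(t)})\leq C\e e^{-\kappa(t-T)}\quad\text{for all }t\geq T.
\end{equation}
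The trajectory $Y$ comes from $\mathcal O'$, so $\mu_{Y(t)}$ converges to a linearly stable steady state with finite support. By \eqref{eq:shadow}, so does $\mu_t$. Thus $\mu_{X^0}\in\mathcal G$, and the proof is complete.\qed

\begin{remark}
The limit of $\mu_t$ has exactly one atom in each ball $B(x_i^*,\delta_1)$, because its potential is strictly convex there. On the open set just constructed, the number of final clusters and their masses are therefore locally constant, and the diameter of each cluster decays exponentially.
\end{remark}

\section{Estimate on the number of clusters}\label{sec:count}

In this section $W\in C^2(\Rn)\cap C^\infty(\Rn\setminus\{0\})$ is any even potential such that, for some $b>2$ and $c,r_*>0$,
\begin{equation}\label{eq:hyp}
\begin{cases}
|D^jW(x)|\leq C_{j,R}|x|^{b-j}&\text{for all }j\geq0,\ R>0\text{ and }0<|x|\leq R,\\
D^2W(x)\leq-c|x|^{b-2}I&\text{for }|x|\leq r_*.
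\end{cases}
\end{equation}
The power laws \eqref{eq:pl} satisfy these conditions. Put $\gamma:=b-2$ and $\beta:=\min\{1,\gamma\}$. The first line of \eqref{eq:hyp} gives local bounds on $W$ in $C^{k,b-k}$ for $k=\lceil b\rceil-1$, and in particular on $D^2W$ in $C^{0,\beta}$.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:hyp}, and let $R,\e>0$. There is $C=C(n,W,R,\e)$ such that every linearly stable steady state $\mu$ with $\diam\supp\mu\leq R$ is purely atomic and has, for every $m\in(0,1]$, at most $Cm^{-\e}$ atoms of mass at least $m$.
\end{theorem}

We fix such a $\mu$, write $V=V_\mu$, and let $\lambda(x)$ be the least eigenvalue of $D^2V(x)$. No constant below depends on $\mu$.

\subsection{A constraint from stability}
In \cite{CFP} the support is constrained by exchanging mass between nearby points. Linear stability gives no information on such exchanges, so we displace two sets instead. For a Borel set $A\subset\supp\mu$ with $\mu(A)>0$, define the length
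\[
s(A):=\diam A+\Big(\frac{\sup_A\max\{\lambda,0\}}{\mu(A)}\Big)^{1/\gamma}.
\]

\begin{lemma}\label{lem:two}
There are constants $J,C_0\geq1$ with the following property. The measure $\mu$ is carried by at most $J$ Borel sets $S_i\subset\supp\mu$, and there are points $z_i\in\supp\mu$ and numbers $s_i\geq0$ such that
\begin{equation}\label{eq:two}
s_i\leq s(A)\quad\text{and}\quad\dist(z_i,A)^2\leq C_0^2\,s_i\,s(A)
\end{equation}
for every Borel set $A\subset S_i$ with $\mu(A)>0$. Moreover, $\mu$ is purely atomic.
\end{lemma}

\begin{proof}
Choose a Borel field $e(x)$ of unit eigenvectors of $D^2V(x)$ for the eigenvalue $\lambda(x)$. Partition $\supp\mu$ into a bounded number of Borel sets $S_i$, of diameter at most $r_*$, on each of which $e$ has small oscillation. Discard those of measure zero. By \eqref{eq:hyp}, we can arrange that
\[
-D^2W(x-y)[e(x),e(y)]\geq\tfrac c2|x-y|^\gamma\quad\text{for all }x,y\in S_i.
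\]
For $A\subset S_i$ of positive measure put $\xi_A=e\mathbf 1_A/\mu(A)$. By \eqref{eq:Q}, $Q(\xi_A,\xi_A)\leq Cs(A)^\gamma$. If $A'$ is another such set and $\dist(A,A')>0$, then $Q(\xi_A,\xi_{A'})\geq\frac c2\dist(A,A')^\gamma$. The Cauchy--Schwarz inequality for $Q$ gives
\[
\dist(A,A')\leq C\sqrt{s(A)s(A')}.
\]
Let $s_i$ be the infimum of $s(A)$ over these sets, and let $(A_k)$ be a minimizing sequence. Let $z_i$ be a subsequential limit of points chosen in the sets $A_k$. Since $\diam A_k\leq s(A_k)$,
\[
\dist(z_i,A)\leq C\sqrt{s_is(A)}+s_i\leq(C+1)\sqrt{s_is(A)},
\]
which proves \eqref{eq:two}.

If $S_i\cap\{\lambda\leq0\}$ has positive measure, then it has subsets of positive measure and arbitrarily small diameter. In that case $s_i=0$, and \eqref{eq:two} gives $\mu(S_i\setminus\{z_i\})=0$. So $\mu$ is carried by the points $z_i$ and by $\supp\mu\cap\{\lambda>0\}$. The points of the latter set are nondegenerate critical points of $V$, hence isolated in $\supp\mu$.
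\end{proof}

\subsection{Counting the atoms}
We count critical points by comparison with polynomials, in the spirit of Yomdin \cite{Yo}. It is essential that the threshold in the next lemma be linear in the approximation error.

\begin{lemma}\label{lem:poly}
Given $k\in\mathbb N$ and $\kappa\geq0$, there are $K,L\geq1$ with the following property. Let $B\subset\Rn$ be a ball, $U\in C^2(B)$, and $\eta>0$. Suppose that $|D^2(U-P)(x)|\leq\eta|x|^\kappa$ on $B$ for some polynomial $P$ of degree at most $k$. Then $U$ has at most $K$ critical points $x\in B$ with $D^2U(x)\geq L\eta|x|^\kappa I$.
\end{lemma}

\begin{proof}
Let $\Psi(x)=|x|^\kappa x$. The sets
\[
\Gamma:=\big\{(\eta\Psi(x),\nabla P(x)):x\in\Rn\setminus\{0\},\ D^2P(x)\geq(L-1)\eta|x|^\kappa I\big\}
\]
form a definable family with parameters $P,\eta,L$. Apply (F3) to this family, and then fix $L=2+3(1+\kappa)M$. Along any Lipschitz curve $(u,v)$ in $\Gamma$ we have $|\dot u|\leq\frac{1+\kappa}{L-1}|\dot v|$ almost everywhere.

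Let $x,y\neq0$ be critical points as in the statement. They give points $(u,v)$ and $(u',v')$ of $\Gamma$. Since $\nabla U(x)=\nabla U(y)=0$,
\[
|v-v'|\leq\eta\max\{|x|,|y|\}^\kappa|x-y|\leq2|u-u'|,
\]
where we used $(\Psi(x)-\Psi(y))\cdot(x-y)\geq\frac12(|x|^\kappa+|y|^\kappa)|x-y|^2$. If the two points lie in the same piece of $\Gamma$, integration along the curve given by (F3) yields
\[
|u-u'|\leq\frac{3(1+\kappa)M}{L-1}|u-u'|.
\]
Hence $x=y$. Each piece thus accounts for at most one critical point, and the origin for at most one more.
\end{proof}

Let $\mathcal Z$ be the set of the points $z_i$. Put $d(x):=\dist(x,\mathcal Z)$ and $\theta:=1/(8C_0)$.

\begin{lemma}\label{lem:local}
Let $x_0\in\supp\mu\setminus\mathcal Z$ and $\rho=\theta d(x_0)$. For all $\e>0$ and $m\in(0,1]$, the ball $B(x_0,\rho/2)$ contains at most $C_\e m^{-\e}$ atoms of mass at least $m$, with $C_\e$ independent of $x_0$.
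\end{lemma}

\begin{proof}
Let $t>0$, and suppose that $A=S_i\cap B(x_0,\rho)\cap\{\lambda\leq t\}$ has positive measure. By \eqref{eq:two},
\[
s(A)\geq\frac{\dist(z_i,A)}{C_0}\geq\frac{d(x_0)}{2C_0}=4\rho.
\]
Since $\diam A\leq2\rho$, this gives $\mu(A)\leq t\rho^{-\gamma}$.

We now rescale. Let $\nu$ be the image of $\mu$ under $x\mapsto(x-x_0)/\rho$, and put $\widetilde W(x)=\rho^{-b}W(\rho x)$ and $U=\widetilde W*\nu$. Then $\nabla U=0$ on $\supp\nu$. The least eigenvalue $\tilde\lambda(x)=\rho^{-\gamma}\lambda(x_0+\rho x)$ of $D^2U(x)$ satisfies
\begin{equation}\label{eq:weak}
\nu\big(B(0,1)\cap\{\tilde\lambda\leq t\}\big)\leq Jt\quad\text{for all }t>0.
\end{equation}
We also have $|D^j\widetilde W(x)|\leq C_{j,2R}|x|^{b-j}$ for $0<|x|\leq2R/\rho$. As $\rho\leq R/8$, this range covers all the arguments of $\widetilde W$ used below.

Fix an integer $q\geq1$; constants may now depend on $q$. For $0<r\leq1/(4q)$ and $j=0,\dots,q$, put
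\[
B^j:=B\Big(0,1-\frac j{2q}\Big),\qquad\tau_j:=r^{\beta j(j+1)/2}.
\]
We claim that there are finite sets $\mathcal H_j\subset B^j$ such that
\begin{equation}\label{eq:ind}
\card\mathcal H_j\leq Cr^{-2nj}\quad\text{and}\quad\nu(B^j\setminus\mathcal H_j)\leq C\tau_j.
\end{equation}
The point is that the first exponent is linear in $j$ and the second is quadratic.

Take $\mathcal H_0=\emptyset$, and suppose that $\mathcal H_j$ has been found for some $j<q$. Put $\ell_0:=\tau_{j+1}^{1/\beta}\leq r^{j+1}$ and
\[
\ell(x):=\min\big\{r^{j+1},\ \max\{r\dist(x,\mathcal H_j),\ \ell_0\}\big\},
\]
with $\dist(x,\emptyset)=\infty$. Fix an integer $k\geq\max\{b,1+q(q+1)/2\}$, so that $r^{k-1}\leq\tau_{j+1}$.

Let $x\in B^{j+1}$ and $\ell=\ell(x)$. On $B(x,\ell)$ we replace each function $\widetilde W(\cdot-y)$, for $y\in\supp\nu$, by a Taylor polynomial at $x$. With degree $2$, the error in the Hessian is at most $C\ell^\beta$ if $y\in B^j$. With degree $k$, it is at most $C\ell^{k-1}|x-y|^{b-k-1}$ if $|x-y|\geq2\ell$. We choose the degree as follows.
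\begin{itemize}
\item If $y\notin B^j$, then $|x-y|\geq1/(2q)\geq2\ell$. Degree $k$ gives an error at most $Cr^{k-1}$.
\item If $y\in B^j\setminus\mathcal H_j$, we use degree $2$. By \eqref{eq:ind}, the error integrated over these $y$ is at most $C\tau_jr^{(j+1)\beta}=C\tau_{j+1}$.
\item If $y\in\mathcal H_j$ and $\ell=\ell_0$, degree $2$ gives an error at most $C\ell_0^\beta=C\tau_{j+1}$.
\item If $y\in\mathcal H_j$ and $\ell>\ell_0$, then $|x-y|\geq\ell/r$. Degree $k$ gives an error at most $Cr^{k-1}(\ell/r)^\gamma\leq Cr^{k-1}$.
\end{itemize}
Integrating against the probability measure $\nu$, we get a polynomial $P$ of degree at most $k$ with
\[
|D^2(U-P)|\leq\eta:=C\tau_{j+1}\quad\text{on }B(x,\ell(x)).
\]

Let $K,L$ be given by Lemma \ref{lem:poly} with $\kappa=0$, and define
\[
\mathcal H_{j+1}:=\supp\nu\cap B^{j+1}\cap\{\tilde\lambda\geq L\eta\}.
\]
The mass bound in \eqref{eq:ind} for $j+1$ follows from \eqref{eq:weak}. Each ball $B(x,\ell(x))$ with $x\in B^{j+1}$ contains at most $K$ points of $\mathcal H_{j+1}$. By Vitali's lemma, we can cover $B^{j+1}$ by such balls in such a way that the balls $B(x,\ell(x)/5)\subset B(0,1)$ are disjoint. Since $\ell$ is $1$-Lipschitz, their number is at most
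\[
C\int_{B(0,1)}\frac{dx}{\ell(x)^n}\leq Cr^{-n(j+1)}+C\card\mathcal H_j\int_{B(0,2)}\frac{dx}{\max\{r|x|,\ell_0\}^n}.
\]
The last integral is at most $Cr^{-n}\log(1/r)\leq Cr^{-2n}$. This proves \eqref{eq:ind} for $j+1$.

Finally, take $r=c\,m^{2/(\beta q(q+1))}$, with $c$ so small that $r\leq1/(4q)$ and $C\tau_q<m$. Every atom of $\nu$ in $B^q=B(0,1/2)$ of mass at least $m$ then belongs to $\mathcal H_q$. There are thus at most $Cm^{-4n/(\beta(q+1))}$ such atoms, and it suffices to take $q$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Atomicity is contained in Lemma \ref{lem:two}. Let $P_i$ be the Taylor polynomial of $V$ at $z_i$ of degree $\lceil b\rceil-1$. The regularity of $W$ gives
\[
|D^2(V-P_i)(x)|\leq C|x-z_i|^\gamma\quad\text{on }B(z_i,2R).
\]
Apply Lemma \ref{lem:poly} with $\kappa=\gamma$ and with the origin at each $z_i$ in turn. We find a constant $L'\geq1$ such that all but a bounded number of atoms satisfy $d(x)>0$ and $\lambda(x)<L'd(x)^\gamma$.

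Let $x\in S_i$ be an atom with these two properties and with mass at least $m$. Then $s(\{x\})\leq\Lambda d(x)$, where $\Lambda:=(L'/m)^{1/\gamma}$. The two inequalities in \eqref{eq:two} give
\[
\Lambda^{-1}s_i\leq d(x)\leq C_0^2\Lambda s_i.
\]
All these atoms therefore lie in at most $C\log(2/m)$ of the sets $\supp\mu\cap\{2^p\leq d<2^{p+1}\}$, $p\in\mathbb Z$. Since $\card\mathcal Z\leq J$, each such set is covered by a bounded number of balls $B(x_0,\theta d(x_0)/2)$ centered in it. Lemma \ref{lem:local}, applied with $\e/2$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Part (i) follows from Lemma \ref{lem:conf} and Theorem \ref{thm:general}. Part (ii) follows from Lemma \ref{lem:ode} and from (i) with $m=1/N$. If $a$ and $b$ are even integers, then $V$ is a polynomial of degree $a$. By B\'ezout's theorem it has at most $(a-1)^n$ nondegenerate critical points. By the proof of Lemma \ref{lem:two}, there are at most $J$ other atoms.
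\end{proof}

We close by showing that Theorem \ref{thm:general} cannot be improved under \eqref{eq:hyp} alone.

\begin{example}
Let $n=1$, and let $(m_k)$ be any positive sequence that decays faster than every power of $k$. Choose $k_0\geq8$ with $M:=1-\sum_{k\geq k_0}m_k>0$, and set
\[
x_k=1+\frac1k,\qquad\mu=M\delta_0+\sum_{k\geq k_0}m_k\delta_{x_k}.
\]
Take $\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$. The function
\[
U(x)=\frac12\sum_{k\geq k_0}k^2m_k(x-x_k)^2\chi\big(4k^2(x-x_k)\big)
\]
is smooth, with $U'(x_k)=0$ and $U''(x_k)=k^2m_k$. Let $W$ be a smooth even function such that
\[
W(x)=-x^4\ \text{ for }|x|\leq\tfrac12,\qquad W(x)=\frac1M\Big(U(x)+\sum_{k\geq k_0}m_k(x-x_k)^4\Big)\ \text{ for }|x-1|\leq\tfrac14.
\]
Then \eqref{eq:hyp} holds with $b=4$, and $V_\mu=U$ on $[3/4,5/4]$. Since $\int V_\mu'\,d\mu=0$, we also have $V_\mu'(0)=0$, so $\mu$ is a steady state.

The value $Q(\xi,\xi)$ does not change when a constant is added to $\xi$, so we may assume $\xi(0)=0$. Then
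\[
Q(\xi,\xi)\geq\sum_{k\geq k_0}k^2m_k^2\xi(x_k)^2-3\Big(\sum_{k\geq k_0}m_k|\xi(x_k)|\Big)^2\geq0,
\]
by the Cauchy--Schwarz inequality and $3\sum_{k\geq8}k^{-2}\leq1$. Thus every rate of decay allowed by Theorem \ref{thm:general} occurs. Since $\supp\mu$ accumulates at $1$, the example also shows that the discreteness theorem of \cite{CFP} does not extend from local minimizers to linearly stable states.
\end{example}

\end{document}
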